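# Two-Sided Bounds on the Mean-Field Condensate Density of Bosons in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field condensate density of lattice bosons is usually computed with perturbative schemes whose errors are unknown. This paper encloses it between convergent upper and lower bounds, for every hopping, chemical potential and temperature, and for every convex on-site interaction. At finite temperature the bounds are the positive roots of two explicit polynomials. They are nested and reproduce the mean-field phase boundary. Their relative difference decreases factorially with the order, uniformly up to that boundary and across the degeneracies between Mott lobes. The proof rests on a log-concavity property of the partition function, which also holds for clusters of sites. At zero temperature we prove that adding a convex function to the on-site energy can only lower the condensate density at fixed filling. This turns the Brillouin-Wigner truncations into increasing lower bounds and supplies matching upper bounds. In a harmonic trap the results control the total particle number, which is shown never to decrease with the hopping at fixed chemical potential.

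## I. Introduction

The transition between a Mott insulator and a superfluid is a central phenomenon of ultracold bosons in optical lattices [1,2]. Its simplest description is the mean-field theory of the Bose-Hubbard model. This theory is exact for infinite-range hopping [3] and gives the ground-state energy in the limit of large coordination number [4]. Although it involves only one lattice site, it has no solution in closed form.

The condensate density is particularly delicate. The Landau expansion makes it vanish wherever two Fock states are degenerate, while first-order degenerate perturbation theory [5] misplaces the phase boundary. Kübler, Sant'Ana, dos Santos and Pelster [6] removed both defects at zero temperature with a two-states Brillouin-Wigner approach. They judged its accuracy by comparing successive orders and assumed it to be valid for $Jz/U\lesssim0.35$. A degenerate perturbation theory for finite temperature followed in Ref. [7]. Neither work bounds its error.

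The closest rigorous result is due to Farhat, Lemm, Périce and Petrat [8]. For the standard interaction at zero temperature, they proved that the energy is strictly convex in the condensate density. Hence the order parameter is unique and the Landau phase boundary is exact. They also proved monotone convergence of the self-consistency iteration for the untruncated one-site problem, but gave no error bound for the condensate density of a finite calculation. At finite temperature, uniqueness was inferred in Ref. [3] from an assumed concavity of the response, and a sequel on this case is announced in Ref. [8].

The present paper gives convergent two-sided bounds on the condensate density throughout the phase diagram. They cover all convex on-site energies, which includes three-body repulsion and constraints on the occupation. Along the way, the uniqueness theorem of Ref. [8] is extended to these interactions and to all temperatures.

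Section II formulates the problem. Section III solves it, first at finite and then at zero temperature, and Section IV adds a harmonic trap. The two technical proofs are given in the appendices.

## II. The problem

### A. Bose-Hubbard model

On a lattice with coordination number $z$ and hopping $J>0$ we consider

$$\hat H=\sum_i\big[\epsilon(\hat n_i)-\mu\hat n_i\big]-J\sum_{\langle i,j\rangle}\hat a_i^\dagger\hat a_j .\tag{1}$$

We call the on-site energy $\epsilon_n$ *admissible* if:

- it is finite on an interval $I\subset\{0,1,2,\dots\}$ with at least two points, and $+\infty$ elsewhere;
- it is convex on $I$;
- $\epsilon_n/n\to\infty$.

All operators are restricted to the states $|n\rangle$ with $n\in I$, and we write $E_n=\epsilon_n-\mu n$. The standard model has $\epsilon_n=Un(n-1)/2$ with $U>0$.

### B. Mean-field approximation

We decouple the hopping with an order parameter $\Psi$, which can be taken real. With $\rho=\Psi^2$ and $h=Jz\sqrt\rho$, the one-site Hamiltonian is

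$$\hat H_h=\epsilon(\hat n)-\mu\hat n-h(\hat a+\hat a^\dagger).\tag{2}$$

The free energy per site is

$$F(\rho)=Jz\rho-\beta^{-1}\ln\operatorname{Tr}e^{-\beta\hat H_h}.\tag{3}$$

At zero temperature it becomes $F=Jz\rho+e(h,\mu)$, where $e$ is the lowest eigenvalue of $\hat H_h$. The condensate density $\rho_0$ is the global minimizer of $F$.

### C. Landau theory

Landau theory expands $F=a_0+a_2\rho+a_4\rho^2+\dots$. At zero temperature, with a non-degenerate unperturbed ground state $|n\rangle$,

$$a_2=Jz-(Jz)^2\left[\frac{n+1}{E_{n+1}-E_n}+\frac{n}{E_{n-1}-E_n}\right].\tag{4}$$

At a degeneracy the slope of $F$ at $\rho=0$ is $-\infty$, and we set $a_2=-\infty$.

This expansion is local. It neither excludes a lower minimum at larger $\rho$ nor tells how far $-a_2/(2a_4)$ is from $\rho_0$. Some assumption on the interaction is needed. For the empty lattice with $E_0=0$, fourth-order perturbation theory gives

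$$a_4=\frac{(Jz)^4}{E_1^{2}}\left(\frac1{E_1}-\frac2{E_2}\right),$$

which is negative exactly when convexity fails at $n=1$. Non-convex interactions are indeed known to cause first-order transitions [9].

## III. The solution

### A. Finite temperature

#### 1. Expansion of the partition function

We expand the partition function itself rather than its logarithm. Let $Z_0=\sum_ne^{-\beta E_n}$ and $x=\beta Jz\rho$, and write

$$G(x)=\frac{\operatorname{Tr}e^{-\beta\hat H_h}}{Z_0}=\sum_{k\ge0}g_k\frac{x^k}{k!},\qquad \beta F=x-\ln G(x)-\ln Z_0 .\tag{5}$$

The Dyson series gives $g_0=1$ and

$$g_k=\frac{k!}{Z_0}\Big(\frac{Jz}{\beta}\Big)^k\sum_{\text{paths}}w\int e^{-\sum_{l=0}^{2k}\tau_lE_{n_l}}\,d\tau_1\cdots d\tau_{2k}.\tag{6}$$

The sum runs over closed paths $n_0,\dots,n_{2k}=n_0$ in $I$ with steps $\pm1$. The weight $w$ contains a factor $n+1$ for each step $n\to n+1$. The integral extends over $\tau_l\ge0$ with $\sum_{l=0}^{2k}\tau_l=\beta$.

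All $g_k$ are positive, and nothing singular happens at a degeneracy. For instance,

$$g_1=\frac{Jz}{Z_0}\sum_{n,\,n+1\in I}(n+1)\frac{e^{-\beta E_n}-e^{-\beta E_{n+1}}}{E_{n+1}-E_n},\tag{7}$$

where the quotient means $\beta e^{-\beta E_n}$ if the two energies coincide.

For every $c>0$, the inequality $(\hat a-\Psi/c)^\dagger(\hat a-\Psi/c)\ge0$ implies $\hat H_h\ge\hat H_0-cJz\hat n-Jz\rho/c$. Therefore

$$G(x)\le e^{x/c+\Lambda(c)},\qquad \Lambda(c)=\ln\frac{Z_0(\mu+cJz)}{Z_0(\mu)} .\tag{8}$$

The function $\Lambda$ is convex and increasing, with $\Lambda(0)=0$.

For infinite $I$ the series (5) is justified by first imposing a cutoff $n\le N$. As $N\to\infty$, the trace increases to its full value by the min-max principle, and each path sum increases to its full value as well. By (8), the series converges for all $x$.

#### 2. Phase boundary

**Theorem 1.** *For every admissible interaction, every $\mu$, and all $J,\beta>0$,*

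$$g_k^2\ge g_{k-1}g_{k+1}\qquad(k\ge1).\tag{9}$$

*The free energy is strictly convex in $\rho$. Its minimizer $\rho_0$ is unique, depends continuously on $(J,\mu,\beta)$, and is positive if and only if $g_1>1$.*

Inequality (9) is proved in Appendix A. We now derive the other statements from it.

By (9), the ratios $r_k=g_{k+1}/g_k$ do not increase with $k$. Evaluating (8) at $x=cj$ and using $j!\le j^j$ gives $g_j\le(e/c)^je^{\Lambda(c)}$. Hence

$$r_j\le(r_0\cdots r_{j-1})^{1/j}=g_j^{1/j}\le\frac ec\,e^{\Lambda(c)/j}\qquad(j\ge1).\tag{10}$$

Since $c$ is arbitrary, $r_j\to0$.

For $x>0$, regard $g_kx^k/(k!\,G)$ as a probability distribution of $k$. Then

$$\frac{G'}G=\langle r_k\rangle,\qquad x\Big(\frac{G'}{G}\Big)'=\langle kr_k\rangle-\langle k\rangle\langle r_k\rangle<0,$$

because $r_k$ is non-increasing and not constant. Thus $F$ is strictly convex. Its slope at the origin is $a_2=Jz(1-g_1)$, and by (8) with $c=2$ it tends to infinity with $\rho$. This gives uniqueness and the criterion $g_1>1$.

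The minimizer $x_0=\beta Jz\rho_0$ satisfies $x_0\le\ln G(x_0)\le x_0/2+\Lambda(2)$, that is,

$$x_0\le2\Lambda(2).\tag{11}$$

A unique, locally bounded minimizer of a jointly continuous function is continuous. This completes the proof.

#### 3. Condensate density

In the superfluid phase, $x_0$ is the positive zero of

$$G'-G=\sum_k(g_{k+1}-g_k)\frac{x^k}{k!}.$$

The coefficients of this series change sign exactly once. For $K\ge1$ we truncate it in two ways:

$$P_K^+(x)=\sum_{k=0}^K(g_{k+1}-g_k)\frac{x^k}{k!},\qquad P_K^-(x)=P_K^+(x)-g_{K+1}\frac{x^K}{K!}.\tag{12}$$

Let $g_1>1$. By Descartes' rule of signs, $P_K^-$ has exactly one positive root $x_K^-$, and this root is simple. If $r_K<1$, the same holds for $P_K^+$, and we call its root $x_K^+$. Otherwise we put $x_K^+=\infty$. Define $\rho_K^\pm=x_K^\pm/(\beta Jz)$. For $g_1\le1$ we set $\rho_K^\pm=0$.

**Theorem 2.** *For every admissible interaction, every $\mu$, and all $J,\beta>0$,*

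$$\rho_1^-\le\rho_2^-\le\dots\le\rho_0\le\dots\le\rho_2^+\le\rho_1^+ .\tag{13}$$

*Let $j=\lceil\Lambda(15)\rceil$. Everywhere in the superfluid phase and for all $K\ge j$,*

$$0\le\frac{\rho_K^+}{\rho_K^-}-1\le\frac{j!}{K!}\Big(\frac{\beta Jz\rho_0}{2}\Big)^{K-j}\le\Big(\frac2{15}\Big)^{K-j}.\tag{14}$$

*Lower bounds.* The functions $G'-G$ and $P_K^\pm$ are positive to the left of their positive root and negative to its right. Let $G_K$ be the Taylor polynomial of $G$ of degree $K$, so that $P_K^-=G_K'-G_K$. The quantity $xG_K'/G_K$ is the mean of $k$ conditioned on $k\le K$. It increases with $K$ and stays below $xG'/G$. Hence $P_{K+1}^-$ and $G'-G$ are both positive at $x_K^-$, which proves the left half of (13).

*Upper bounds.* If $r_K<1$, all coefficients omitted from $P_K^+$ are negative. Then $G'-G<P_{K+1}^+<P_K^+$ for $x>0$, which proves the right half.

*Error.* Equation (10) with $c=15$ gives $r_j\le e^2/15<1/2$. Let $p$ be the first index with $r_p<1$, so that $1\le p\le j$. Write $P_K^+=A-B$, where $A$ contains the powers below $p$ and $B$ the remaining ones. Both $A$ and $B$ have non-negative coefficients.

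Put $x=x_K^-$ and $\theta=x_K^+/x\ge1$. Then

$$\theta^pB(x)\le B(\theta x)=A(\theta x)\le\theta^{p-1}A(x).$$

Since $P_K^-(x)=0$, it follows that

$$\theta-1\le\frac{A(x)-B(x)}{B(x)}=\frac{g_{K+1}x^K}{K!\,B(x)}.$$

Moreover, $B(x)\ge g_jx^j/(2\,j!)$ and $g_{K+1}\le2^{-(K+1-j)}g_j$. Together with $x\le x_0$, this gives the middle inequality of (14).

Finally, (11) and the convexity of $\Lambda$ yield $x_0/2\le\Lambda(2)\le2j/15$. With $K!/j!\ge j^{K-j}$, the last inequality of (14) follows. This completes the proof.

Estimate (14) bounds the *relative* error, and it contains neither the distance to the phase boundary nor the distance to a degeneracy. For $K\ge j$, both bounds are therefore finite and positive throughout the superfluid phase, and both tend to zero at its boundary. They pass continuously through the degeneracies, being simple roots of polynomials with continuous coefficients.

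The threshold order is explicit. By convexity, $\Lambda(15)$ is at most $15\beta Jz$ times the filling of an isolated site at chemical potential $\mu+15Jz$.

Already the lowest order gives a closed formula. For $g_1>1$,

$$\frac{1}{\beta Jz}\,\frac{g_1-1}{g_1}\le\rho_0\le\frac1{\beta Jz}\,\frac{g_1-1}{g_1-g_2},\tag{15}$$

where the upper bound requires $g_2<g_1$.

#### 4. Clusters

Mean-field theory can be refined by treating a finite cluster of sites exactly [10]. Let $\hat H_C$ be the Hamiltonian (1) restricted to the cluster. Let $b_i$ be the number of bonds leaving the cluster at site $i$, and $b=\sum_ib_i>0$. Decoupling these bonds with a common order parameter gives

$$\hat H_C-J\Psi\sum_ib_i(\hat a_i+\hat a_i^\dagger)+Jb\Psi^2 .\tag{16}$$

With $x=\beta Jb\Psi^2$, the free energy again has the form (5) with positive coefficients. Completing the square on each site gives (8), now with

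$$\Lambda(c)=\ln\operatorname{Tr}e^{-\beta(\hat H_C-cJ\sum_ib_i\hat n_i)}-\ln\operatorname{Tr}e^{-\beta\hat H_C}.$$

Appendix A proves (9) for clusters. The arguments above used nothing else, so Theorems 1 and 2 hold for every cluster, with $z$ replaced by $b$.

### B. Zero temperature

#### 1. Phase boundary

Letting $\beta\to\infty$ in Theorem 1 shows that $e(h,\mu)$ is convex in $h^2$. For $h>0$ the ground state is non-degenerate, so $e$ is analytic and strictly decreasing in $h$.

If $e$ were affine in $h^2$ on an interval, it would be affine everywhere, with negative slope. This contradicts the operator inequality preceding (8) for large $c$. Thus $F$ is strictly convex, $\rho_0$ is unique, and $\rho_0>0$ if and only if $a_2<0$. For the standard interaction this is the theorem of Ref. [8].

Pointwise convergence of convex functions also shows that $\rho_0$ is the limit of its finite-temperature values. However, the order required in Theorem 2 grows with $\beta$. We therefore construct separate bounds at zero temperature.

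#### 2. Condensate density at fixed filling

Fix the filling $\nu$ with $\inf I<\nu<\sup I$, and define

$$\Phi(h)=\min_{\langle\hat n\rangle=\nu}\big\langle\epsilon(\hat n)-h(\hat a+\hat a^\dagger)\big\rangle .\tag{17}$$

The condensate density $\rho_0[\epsilon]$ at this filling minimizes $Jz\rho+\Phi(Jz\sqrt\rho)$. It equals the grand-canonical value at any $\mu$ that produces the filling $\nu$.

Besides admissible energies, we now also allow energies that are finite and convex for all $n\ge0$ and affine for large $n$. Appendix B shows that the minimizer is unique in both cases and proves the following comparison principle.

**Theorem 3.** *Let $\epsilon$ and $\tilde\epsilon$ be two such energies, finite on $I$ and on $\tilde I\subset I$, and let $\tilde\epsilon-\epsilon$ be convex on $\tilde I$. Then, for every $J>0$ and every filling $\inf\tilde I<\nu<\sup\tilde I$,*

$$\rho_0[\tilde\epsilon]\le\rho_0[\epsilon].$$

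In particular, neither a three-body repulsion nor a cutoff on the occupation can raise the condensate density at fixed filling.

Now let $\epsilon$ be admissible and finite for all $n\ge0$. Choose a window $W=\{L,\dots,R\}$ with $L<\nu<R$. We define two energies that agree with $\epsilon$ on $W$:

- $\epsilon^W$ is $+\infty$ outside $W$;
- $\epsilon_W$ is continued affinely, with slope $\epsilon_{L+1}-\epsilon_L$ to the left and $\epsilon_R-\epsilon_{R-1}$ to the right.

The second differences of $\epsilon_W$ equal those of $\epsilon$ at the interior points of $W$ and vanish elsewhere. For $W\subset W'$, Theorem 3 therefore gives

$$\rho_0[\epsilon^W]\le\rho_0[\epsilon^{W'}]\le\rho_0[\epsilon]\le\rho_0[\epsilon_{W'}]\le\rho_0[\epsilon_W].\tag{18}$$

Both sides converge to $\rho_0[\epsilon]$ as $W$ exhausts the Fock space (Appendix B).

These bounds belong to the Brillouin-Wigner scheme. Eliminating all states except $|n\rangle$ and $|n+1\rangle$ leads to

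$$(E_n-e-\Sigma_n^-)(E_{n+1}-e-\Sigma_{n+1}^+)=(n+1)h^2,\tag{19}$$

with

$$\Sigma_l^-=\frac{lh^2}{E_{l-1}-e-\Sigma_{l-1}^-},\qquad\Sigma_l^+=\frac{(l+1)h^2}{E_{l+1}-e-\Sigma_{l+1}^+}.$$

For $\epsilon^W$ the continued fractions terminate at the edges of the window. For $\epsilon_W$ their tails are those of a displaced harmonic oscillator.

The window $\{n,n+1\}$ gives the theory of Ref. [5]. The window $\{n-1,\dots,n+2\}$ gives the second-order matrix of Ref. [6], with its determinant left unexpanded. By (18), at fixed filling these are lower bounds for *every* value of $Jz/U$, and each enlargement of the window can only improve them.

The smallest windows can be solved by hand. For $n<\nu<n+1$, two states give

$$\rho_0\ge(n+1)(\nu-n)(n+1-\nu).$$

For the standard interaction at integer filling $\nu=n\ge1$, take three states with probabilities $q,\,1-2q,\,q$. Up to a constant, their energy is $Uq-Jz\kappa q(1-2q)$, where $\kappa=(\sqrt n+\sqrt{n+1})^2$. Minimizing over $q$ yields

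$$\rho_0\ge\frac\kappa8\left[1-\Big(\frac{U}{\kappa Jz}\Big)^2\right],\tag{20}$$

which vanishes exactly at the tip of the lobe. The three-state approximation is well known [11]. What (18) adds is that it bounds the full mean-field result.

#### 3. Condensate density at fixed chemical potential

Let $W$ contain the minimizers of $E_n$ and their neighbors. Denote by $F^W$ and $F_W$ the zero-temperature energies built from $\epsilon^W$ and $\epsilon_W$. Both are convex in $\rho$ (see Appendix B for $F_W$), and $F_W\le F\le F^W$. Consequently,

$$\rho_0\in S_W=\{\rho\ge0:\ F_W(\rho)\le\min F^W\}.\tag{21}$$

The sets $S_W$ are closed intervals, and they are nested because $F_W$ increases and $F^W$ decreases with $W$. They shrink to the point $\rho_0$. Indeed, for $\rho\ne\rho_0$, the convergence of the eigenvalues in Appendix B gives

$$F_W(\rho)\to F(\rho)>\min F=\lim_W\min F^W .$$

Each of these intervals also identifies the phase. By (4), the three energies have the same value and the same slope $a_2$ at $\rho=0$. If $a_2>0$, convexity gives $S_W=\{0\}$. If $a_2<0$, which includes the degeneracies, then $\min F^W<F_W(0)$, so the lower end of $S_W$ is positive.

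## IV. Trap

We add a spherical harmonic trap in the local density approximation, $\mu(r)=\tilde\mu-m\omega^2r^2/2$, and take $\epsilon_0=0$. Let $\mathcal P=-\min F$. The local filling is $\partial\mathcal P/\partial\mu$, and $\mathcal P$ decays at least like a Gaussian in $r$. For a cubic lattice with spacing $a$, an integration by parts gives the total particle number

$$N=\frac{4\pi}{a^3}\int_0^\infty r^2\,\frac{\partial\mathcal P}{\partial\mu}\,dr=\frac{4\pi}{a^3m\omega^2}\int_0^\infty\mathcal P\big(\mu(r)\big)\,dr .\tag{22}$$

At fixed $h$, the free energy depends on $J$ only through the term $h^2/(Jz)$. Hence $\partial\mathcal P/\partial J=z\rho_0$, and

$$N(J)-N(0)=\frac{4\pi z}{a^3m\omega^2}\int_0^JdJ'\int_0^\infty\rho_0\big(J',\mu(r)\big)\,dr .\tag{23}$$

Inserting the bounds of Section III encloses the equation of state $N(\tilde\mu)$. Since $\Lambda(15)$ increases with both $\mu$ and $J$, the value of $j$ at the trap center serves for the whole integral. Thus (14) also bounds the relative error of $N(J)-N(0)$ and of the total number of condensed atoms.

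Equation (23) shows that $N$ never decreases with $J$ at fixed $\tilde\mu$. Reference [6] inferred from fitted curves that the minimum of $N$ lies at an intermediate hopping rather than at $J=0$. This does not hold for the exact mean-field solution.

## V. Conclusion

The mean-field condensate density has been enclosed between convergent bounds for all parameters and all admissible interactions. At finite temperature, the polynomials (12) determine it with the relative error (14), uniformly through the degeneracies and up to the phase boundary, both for single sites and for clusters. At zero temperature, Eqs. (18) and (21) provide the Brillouin-Wigner approach with upper and lower bounds at arbitrary hopping.

The bounds concern mean-field theory and do not estimate its deviation from the finite-dimensional lattice model. At zero temperature the enclosures supply their own error bars, but we have not derived an a priori rate like (14). The concavity of $\langle\hat a\rangle$ as a function of $h$, conjectured in Ref. [8], is neither used nor settled here.

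## Appendix A: Log-concavity of the coefficients

### 1. Lorentzian polynomials

Lorentzian polynomials are a class of homogeneous polynomials with non-negative coefficients, introduced by Brändén and Huh [12]. The class contains all linear forms with non-negative coefficients. We need four results from Ref. [12].

**(L1)** The polynomial $\sum_kq_ku^kv^{M-k}$ is Lorentzian if and only if the sequence $q_k/\binom Mk$ is non-negative, log-concave and has no internal zeros (Example 2.26).

**(L2)** Linear substitutions of the variables with non-negative coefficients preserve the class (Theorem 2.10).

**(L3)** Products of Lorentzian polynomials are Lorentzian (Corollary 2.32).

**(L4)** Let $\mathcal O$ be a linear map on polynomials of degree at most $d_l$ in each variable $X_l$, and suppose it shifts the total degree by a fixed amount. If its symbol

$$\sum_{0\le\alpha\le d}\prod_l\binom{d_l}{\alpha_l}\;\mathcal O(X^\alpha)\,X'^{\,d-\alpha}$$

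is Lorentzian in the variables $(X,X')$, then $\mathcal O$ preserves the class (Theorem 3.2).

A variable on which $\mathcal O$ does not act contributes the factor $(X_l+X_l')^{d_l}$ to the symbol. By (L3), such variables can be ignored.

The strategy below combines a Trotter decomposition with a contraction of variables. It follows the proofs of the quantum Lee-Yang theorem by Asano and by Suzuki and Fisher [13], with the Lorentzian property taking the place of the location of zeros.

### 2. Transfer operator

Consider a finite cluster with admissible energies $E_i(n)$, hoppings $J_{il}=J_{li}\ge0$ and source weights $b_i\ge0$, not all zero. Let

$$Z(s)=\operatorname{Tr}\exp\Big[-\beta\Big(\hat H_C-\sqrt s\sum_ib_i(\hat a_i+\hat a_i^\dagger)\Big)\Big]=\sum_k\gamma_k\frac{s^k}{k!}.$$

The $g_k$ differ from the $\gamma_k$ only by a constant and a geometric factor. It therefore suffices to show that $\gamma_k$ is log-concave.

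All terms of the Dyson series in the hopping and the source are non-negative. As in Section III A 1, each $\gamma_k$ is then the increasing limit of its values with an occupation cutoff. So we may assume that all allowed occupations are at most $N$.

Represent Fock states by monomials $\xi^{\mathbf n}=\prod_i\xi_i^{n_i}$, so that $\hat a_i^\dagger=\xi_i$ and $\hat a_i=\partial/\partial\xi_i$. Put $\delta=\beta/M$, and introduce two further variables $u$ and $v$. Let $\mathcal T$ be the composition of the following steps, in this order:

1. Substitute $\xi_l\to\xi_l+\delta\sum_iJ_{il}\xi_i+\delta b_lu$ for all $l$.
2. Multiply by $v+\delta\sum_ib_i\xi_i$.
3. Multiply each monomial $\xi^{\mathbf n}$ by $\prod_ie^{-\delta E_i(n_i)}$, which is zero for forbidden occupations.

Steps 1 and 2 preserve the Lorentzian property by (L2) and (L3). For step 3, the symbol at site $i$ is

$$\sum_n\binom dn e^{-\delta E_i(n)}\,\xi_i^n\,\xi_i'^{\,d-n}.$$

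It is Lorentzian by (L1), because $E_i$ is convex and finite on an interval. This is the only place where convexity enters. Hence $\mathcal T$ preserves the class.

### 3. Trace

The operator $\mathcal T$ raises the total degree by one. Its trace over the allowed monomials therefore has the form

$$Q_M(u,v)=\sum_{\mathbf n}[\xi^{\mathbf n}]\,\mathcal T^M\xi^{\mathbf n}=\sum_{k=0}^Mq_k^{(M)}u^kv^{M-k},$$

where $[\xi^{\mathbf n}]$ extracts a coefficient. We claim that $Q_M$ is Lorentzian.

Introduce one variable $\eta_i$ for each site. The polynomial

$$f=\mathcal T^M\prod_i(\xi_i+\eta_i)^N$$

is Lorentzian and has degree at most $N$ in each $\xi_i$ and each $\eta_i$. At site $i$, define the contraction

$$\mathcal C_i(\xi_i^n\eta_i^l)=\begin{cases}n!\,l!&\text{if }n+l=N,\\0&\text{otherwise.}\end{cases}$$

Its symbol is

$$\sum_{n=0}^N\binom Nn^2n!\,(N-n)!\;\xi_i'^{\,N-n}\eta_i'^{\,n}=N!\,(\xi_i'+\eta_i')^N,$$

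which is Lorentzian. By (L4), applying all $\mathcal C_i$ to $f$ gives a Lorentzian polynomial.

The power of $\eta_i$ records the initial occupation of site $i$, and $\mathcal C_i$ forces the final occupation to equal it. Each site contributes the factor $\binom Nn n!\,(N-n)!=N!$. The result is thus a positive multiple of $Q_M$, which proves the claim.

### 4. Continuous time

On the finite-dimensional space of allowed states, and for $v=1$,

$$\mathcal T=1-\delta\Big[\hat H_C-\sum_ib_i(\hat a_i^\dagger+u\,\hat a_i)\Big]+O(\delta^2),$$

locally uniformly in complex $u$. Every contribution to the trace contains equally many creation and annihilation sources. Hence $Q_M(u,1)\to Z(u)$ locally uniformly as $M\to\infty$, and so $q_k^{(M)}\to\gamma_k/k!$.

By (L1), the sequence $M^kq_k^{(M)}/\binom Mk$ is log-concave in $k$. For each fixed $k$ it converges to $\gamma_k$. This proves (9).

## Appendix B: Comparison principle

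### 1. Energy at fixed filling

Let $\mu_\infty=\lim\epsilon_n/n$, which is finite only for an affine tail. For $h>0$ and $\mu<\mu_\infty$, the operator $\hat H_h$ has compact resolvent. By the Perron-Frobenius theorem, its ground state $\varphi$ is unique and positive on $I$. Therefore $e(h,\mu)$ is analytic. Since $\varphi$ is not a number eigenstate, $\partial_\mu^2e<0$.

The filling $-\partial_\mu e$ takes every value between $\inf I$ and $\sup I$. This follows from the concavity in $\mu$ and the bounds $e\le\epsilon_n-\mu n$ for $n\in I$. If $\mu_\infty<\infty$, one also uses the coherent-state bound $e\le\epsilon_0-h^2/(\mu_\infty-\mu)$.

Thus a unique analytic function $\mu(h)$ produces the filling $\nu$, and

$$\Phi(h)=\max_\mu\,[e(h,\mu)+\mu\nu],\qquad\Phi'(h)=-2\langle\varphi|\hat a|\varphi\rangle<0 .\tag{B1}$$

Each $e(\cdot,\mu)$ is convex in $h^2$. For an affine tail this holds because $e$ is the limit of the eigenvalues with an occupation cutoff. By (B1), $\Phi$ is also convex in $h^2$.

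If $\Phi$ were affine in $h^2$ on an interval, analyticity would make it affine everywhere, with negative slope. This contradicts $|\Phi(h)-\Phi(0)|\le2h\sqrt\nu$. So $Jz\rho+\Phi(Jz\sqrt\rho)$ is strictly convex, and its minimizer is unique.

### 2. Proof of Theorem 3

We combine a discrete Sturm comparison with the classical cut criterion for convex order [14]. Fix $h>0$. Let $\varphi$ and $\tilde\varphi$ be the normalized positive ground states for $\epsilon$ and $\tilde\epsilon$, each with its own chemical potential and both with filling $\nu$. We extend them by zero outside $I$ and $\tilde I$.

With $V_n=(E_n-e)/h$, the eigenvalue equation reads

$$\sqrt{n+1}\,\varphi_{n+1}+\sqrt n\,\varphi_{n-1}=V_n\varphi_n\qquad(n\in I),$$

and likewise for $\tilde\varphi$. The function $V$ is convex on $I$, and $D=\tilde V-V$ is convex on $\tilde I$.

The Wronskian $\Omega_n=\sqrt{n+1}\,(\tilde\varphi_{n+1}\varphi_n-\tilde\varphi_n\varphi_{n+1})$ satisfies

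$$\Omega_n-\Omega_{n-1}=D_n\varphi_n\tilde\varphi_n\qquad(n\in\tilde I).$$

Write $L=\inf\tilde I$ and $R=\sup\tilde I$. Then $\Omega_{L-1}\ge0$ and $\Omega_R\le0$. If $R=\infty$, we have instead $\Omega_n\to0$, because both states have finite filling.

By convexity, the set where $D<0$ is an interval. Hence $\Omega$ first increases from a non-negative value, then decreases, and finally increases to a non-positive value. Any of these stretches may be absent. In all cases $\Omega$ is non-negative up to some index and non-positive afterwards.

It follows that $\tilde\varphi_n/\varphi_n$ first rises and then falls. With $p=\varphi^2$ and $\tilde p=\tilde\varphi^2$, the set $\{n:\tilde p_n>p_n\}$ is therefore an interval. We claim that

$$\sum_nV_n\tilde p_n\le\sum_nV_np_n .\tag{B2}$$

Both sums converge absolutely, since $V$ lies above an affine function and, on $\tilde I$, below $\tilde V$ plus an affine function.

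If the interval is empty, then $\tilde p=p$ and there is nothing to prove. It cannot be a half-line $n\ge n_1$, because then $\sum_n(n-n_1)(\tilde p_n-p_n)>0$, although the fillings agree.

For a finite interval, let $\ell$ be the chord of $V$ through its endpoints, or a supporting line if it is a single point. Then $(V_n-\ell_n)(\tilde p_n-p_n)\le0$ for every $n\in I$. Also $\sum_n\ell_n(\tilde p_n-p_n)=0$, since the normalizations and the fillings agree. Summing over $n$ gives (B2).

The operator $V(\hat n)-\hat a-\hat a^\dagger=(\hat H_h-e)/h$ is non-negative and annihilates $\varphi$. Therefore

$$2\langle\tilde\varphi|\hat a|\tilde\varphi\rangle\le\sum_nV_n\tilde p_n\le\sum_nV_np_n=2\langle\varphi|\hat a|\varphi\rangle .$$

By (B1), $\tilde\Phi'\ge\Phi'$ for all $h>0$. The two strictly convex energies thus have ordered derivatives, and their minimizers satisfy $\rho_0[\tilde\epsilon]\le\rho_0[\epsilon]$.

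### 3. Convergence of the windows

Fix $h$ and $\mu$. As $W$ grows, the lowest eigenvalue for $\epsilon^W$ decreases to $e(h,\mu)$, because states of finite support form a core. The lowest eigenvalue for $\epsilon_W$ increases to $e(h,\mu)$, by monotone convergence of quadratic forms with compact resolvent [15].

These eigenvalues are concave in $\mu$, and for $h>0$ the limit in (B1) has a unique maximizer. Hence the corresponding functions $\Phi$ converge pointwise. They are convex in $\rho$, and the limiting energy has a unique minimizer. So the minimizers on both sides of (18) converge to $\rho_0[\epsilon]$.
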